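\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\Remark}{\noindent{\bf Remark:} }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{CONTINUITY PROPERTIES OF THE ENTROPY OF SINAI BILLIARDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Sinai billiard is the motion of a point bouncing between disjoint strictly
convex scatterers on a two-dimensional torus. We show that the topological
entropies of its collision map and of its flow are lower semi-continuous
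functions of the scatterers in the Hausdorff metric. The scatterers need only be
$C^1$, and nothing is assumed about the horizon or about recurrence to tangential
collisions. Neither entropy is continuous, even for round scatterers with finite
horizon, and the entropy of the flow can jump by an arbitrarily large factor.
When the horizon is finite, every jump comes from periodic trajectories with
tangencies, and we give a bound for it which is attained.
\end{abstract}

\section{Introduction}

We study a point that moves at unit speed in a flat torus $\R^2/\Lambda$ and is
reflected elastically by finitely many obstacles. It is convenient to lift the
obstacles to the plane.

\begin{defn}
A table $Q$ is a $\Lambda$-periodic family, finite modulo $\Lambda$, of pairwise
disjoint compact strictly convex bodies with $C^1$ boundary, called scatterers.
The space $\B$ of tables is topologized by Hausdorff convergence of each
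scatterer. The open subset $\F$ consists of the tables with finite horizon: every
sufficiently long segment meets the interior of a scatterer.
\end{defn}

The collision map is discontinuous at trajectories that are tangent to a
scatterer, so we define its entropy through invariant measures. Let
${\cal M}(Q)$ be the set of its ergodic probability measures which are carried by
trajectories without tangencies and for which the flight length $\tau$ is
integrable.

\begin{defn}
Let $h,H:\B\to[0,\infty]$ be the functions
\[
h(Q)=\sup_{\mu\in{\cal M}(Q)}h_\mu\ ,\qquad
H(Q)=\sup_{\mu\in{\cal M}(Q)}\frac{h_\mu}{\int\tau\,d\mu}\ .
\]
\end{defn}

Thus $h$ is the entropy of the collision map. The number $H$ is the usual
topological entropy of the billiard flow (see the end of section
\ref{comparison}). For $C^\infty$ diffeomorphisms of a compact surface the
topological entropy is continuous, by theorems of Katok \cite{Ka}, Yomdin
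\cite{Yo} and Newhouse \cite{Ne}. Our purpose is to decide whether the same holds
for billiards. It turns out that exactly one half of it does. In section
\ref{lower} we prove the following.

\begin{theo}\label{thm=lower}
The functions $h$ and $H$ are lower semi-continuous on $\B$.
\end{theo}

The proof shows that every measure of positive entropy in ${\cal M}(Q)$ is
approximated by horseshoes that keep away from the tangencies (Theorem
\ref{thm=horseshoe}). The obstruction to the other half is measured by the next
two quantities.

\begin{defn}
Let $\gamma$ be a periodic trajectory of $Q\in\F$ in the torus. Suppose that one
period has length $\ell$ and contains $r$ non-tangential reflections and $k$
tangencies. Let $g(\gamma)$ be the root $s\geq0$ of
\[
e^{rs}=(1+e^{-s})^k\ ,\qquad\mbox{and let}\qquad G(\gamma)=\frac{k\ln2}{\ell}\ .
\]
Denote by $g(Q)$ and $G(Q)$ the suprema over all $\gamma$.
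\end{defn}

In section \ref{upper} we prove:

\begin{theo}\label{thm=upper}
For $Q\in\F$,
\[
\limsup_{Q'\to Q}h(Q')\leq\max\{h(Q),g(Q)\}\ ,\qquad
\limsup_{Q'\to Q}H(Q')\leq\max\{H(Q),G(Q)\}\ .
\]
\end{theo}

\begin{cory}\label{thm=cont}
If no periodic trajectory of $Q\in\F$ has a tangency, then $h$ and $H$ are
continuous at $Q$. If also $h(Q)>0$, they are continuous on a neighborhood of
$Q$.
\end{cory}

The topological entropy of these billiards was studied in \cite{Ch} and
\cite{BFK}. For $C^3$ scatterers of positive curvature and finite horizon, Baladi
and Demers \cite{BD} consider the growth rate $h_*$ of the number of domains of
continuity of the iterates. They prove $h\leq h_*$, and they obtain equality and
a unique measure of maximal entropy under a sparse recurrence condition, whichholds whenever $h_*>\ln2$. Climenhaga and Day \cite{CD} removed that condition.
These results concern one table at a time, while the perturbation theory of
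\cite{DZ} concerns the physical measure. To our knowledge the continuity of $h$
and $H$ had not been decided.

The horseshoes given by Pesin theory (\cite{KS}, \cite{LM}) require the logarithm
of the distance to the singularities to be integrable, and there are measures of
positive entropy for which it is not \cite{CDLZ}. We replace Pesin theory by a
comparison of signs, carried out in section \ref{comparison}. The closest
precedents concern piecewise affine surface homeomorphisms. For these Buzzi
\cite{Bu} proved lower semi-continuity, and Yildiz \cite{Yi} found a jump in the
Lozi family.

We close the introduction with an example in which continuity fails. Start from
any $\Z^2$-periodic array of round discs with finite horizon. Take
$\Lambda=N\Z^2$, and delete the discs that meet a $\Lambda$-translate of the ball
$\{|z|\leq5\}$. Fix $N$ so large that the horizon is still finite and every
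segment joining two of these balls meets the interior of a disc. Now add the
following discs and their translates:
\[
\left\{\begin{array}{lll}
E_\pm: & \mbox{center }(\pm\frac72,\ 20t), & \mbox{radius }\frac12,\\[.2cm]
D_i: & \mbox{center }(x_i,\ tx_i^2-\frac1{2K}), & \mbox{radius }\frac1{2K},
\qquad x_i=-1+\frac{2i}K,\quad 1\leq i\leq K.
\end{array}\right.
\]
For small $t\geq0$ this is a table $Q_t\in\F$. In $Q_0$ a periodic trajectory
runs along the $x$-axis between $E_-$ and $E_+$ and touches every $D_i$.

\begin{theo}\label{thm=jump}
There is a constant $C$ such that for all large $K$:\\
i) $H(Q_0)\leq C\ln K$, whereas $\lim_{t\downarrow0}H(Q_t)=\frac16K\ln2=G(Q_0)$.\\
ii) $h(Q_0)\leq\frac12\ln K+C$, whereas $\lim_{t\downarrow0}h(Q_t)=s_K=g(Q_0)$.\\
Here $s_K$ is the root of $e^s=(1+e^{-s})^K$, and $s_K/\ln K\to1$ as
$K\to\infty$.
\end{theo}

This is proved in section \ref{jump}. It shows that both bounds of Theorem
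\ref{thm=upper} are attained. By the result of \cite{BD} quoted above, $h_*$
jumps as well.

\section{Definitions}\label{definitions}

We describe trajectories as shortest broken lines. This point of view is
classical; see \cite{Mo} and \cite{BFK}. Throughout, $d$ is the least distance
between two scatterers and $D$ is the largest diameter of a scatterer.

\begin{defn}
Let $J\subset\Z$ be an interval, and let $B_j$, $j\in J$, be scatterers with
$B_j\neq B_{j+1}$. For points $p_j\in B_j$ write $p_{j+1}-p_j=\tau_jv_j$, with
$\tau_j>0$ and $|v_j|=1$, and call $[p_j,p_{j+1}]$ the $j$-th flight. The
sequence $p$ is
\begin{itemize}
\item a weak orbit if, at every interior index $j$,
\begin{equation}\label{eq=law}
\langle v_j-v_{j-1},\,p_j-z\rangle\geq0\quad\mbox{for all }z\in B_j\ ;
\end{equation}
\item an orbit if, moreover, no flight meets the interior of a scatterer;
\item a regular orbit if, moreover, no flight is tangent to a scatterer, even at
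an endpoint.
\end{itemize}
\end{defn}

If $v_j\neq v_{j-1}$, then (\ref{eq=law}) says that $v_j-v_{j-1}$ is an outer
normal of $B_j$ at $p_j$. This is the law of reflection, and we call the
reflection proper. So an orbit is a billiard trajectory on which all proper
reflections, and an arbitrary subset of the tangencies, have been marked. Limits
of weak orbits are weak orbits and limits of orbits are orbits, also when the
table varies.

The length $\sum\tau_j$ is a convex function of the points, and (\ref{eq=law}) is
the condition for a minimum with fixed endpoints. Hence weak orbits exist for any
finite sequence of scatterers and any endpoints. Taking limits, they exist for
any infinite sequence.

\begin{lem}\label{thm=unique}
Let $p$ and $p'$ be weak orbits with the same scatterers, which agree at each
finite end of $J$. Then $v_j=v_j'$ for all $j$, and $p_j=p_j'$ at every proper
reflection. In particular $p=p'$ if $p$ is regular.
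\end{lem}

\Proof Put $e_j^-=\langle v_{j-1}-v'_{j-1},p_j-p_j'\rangle$ and
$e_j^+=\langle v_j-v'_j,p_j-p_j'\rangle$. Adding the two inequalities
(\ref{eq=law}) gives $e_j^+\geq e_j^-$. Also
\[
e^-_{j+1}-e^+_j=(\tau_j+\tau_j')(1-\langle v_j,v_j'\rangle)\geq d\,|v_j-v_j'|^2\ .
\]
The sequence $\dots,e_j^-,e_j^+,e_{j+1}^-,\dots$ is therefore non-decreasing.
Both $|e_j^+|$ and $|e_{j+1}^-|$ are at most $D|v_j-v_j'|$. So
$\sum|v_j-v_j'|^2$ is finite, and the sequence tends to zero at an infinite end
of $J$. At a finite end it equals zero. Hence it vanishes identically and
$v_j=v_j'$. At a proper reflection, $p_j$ and $p_j'$ maximize the same non-zero
linear function on the strictly convex set $B_j$. \QED

A letter is an ordered pair of distinct scatterers, taken modulo $\Lambda$.
Nearby tables have the same letters. The itinerary of $p$ is the sequence of
letters $(B_j,B_{j+1})$, and $\sigma$ denotes the shift.

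\begin{defn}
The set $X(Q)$ consists of the itineraries of the orbits indexed by $\Z$. The
subset $R(Q)$ consists of the itineraries of the regular ones.
\end{defn}

By the lemma we may identify an element of $R(Q)$ with its orbit modulo
$\Lambda$, and regard ${\cal M}(Q)$ as a set of $\sigma$-invariant measures on
$R(Q)$, with $\tau=\tau_0$. If $Q\in\F$, every element of $X(Q)$ determines its
orbit. Indeed, the orbit has a proper reflection, and the position and direction
there determine the trajectory.

\begin{lem}\label{thm=near}
Let $p$ be a regular orbit of $Q$ indexed by $\Z$, and let $\epsilon>0$. There
are an integer $m$ and a neighborhood $\cal N$ of $Q$ with the following
property. If $p'$ is a weak orbit of $Q'\in{\cal N}$ with the same scatterers as
$p$ on $[-m,m]$, then $|p_j'-p_j|<\epsilon$ for $j=0,1$, both of these
reflections are proper, and the flight $[p_0',p_1']$ meets no third scatterer.
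\end{lem}

\Proof As $m\to\infty$ and $Q'\to Q$, every limit of such weak orbits is a weak
orbit of $Q$, so it equals $p$ by Lemma \ref{thm=unique}. The conclusions are
open conditions on $Q'$ and $p'_{-1},\dots,p'_2$. \QED

\begin{cory}\label{thm=stable}
Let $Y\subset R(Q)$ be compact and shift-invariant. Then $Y\subset R(Q')$ for all
$Q'$ near $Q$, and $\tau_{Q'}\to\tau_Q$ uniformly on $Y$ as $Q'\to Q$.
\end{cory}

\Proof Each element of $Y$ is the itinerary of a weak orbit of $Q'$. Cover $Y$ by
finitely many of the cylinders given by Lemma \ref{thm=near}, and apply that
lemma to every flight. \QED

\section{The Comparison Estimate}\label{comparison}

In this section the table is fixed. We show that an orbit has no tangency if its
two ends can be displaced, in each of the four possible ways, to those of a
regular orbit. Only signs enter the argument, so it does not matter how nearly
tangent the orbits are.

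For an orbit $p$, let $\nu_j$ be the argument of the outer normal at $p_j$, and
let $\theta_j$ be the argument of $v_j$. The normal angle parametrizes
$\partial B_j$ homeomorphically. Modulo $2\pi$ we have
\[
|\theta_j-\nu_j|\leq\tfrac\pi2\ ,\qquad
|\theta_{j-1}+\pi-\nu_j|\leq\tfrac\pi2\ ,\qquad
\theta_j+\theta_{j-1}=2\nu_j+\pi\ .
\]
Two orbits $p,p'$ with the same scatterers are called $\eta$-close if
$|\nu'_j-\nu_j|\leq\eta$ for all $j$. Then $|p_j'-p_j|\leq\delta$ for all $j$,
where $\delta\to0$ as $\eta\to0$. We fix $\eta<\pi/10$ so small that
$\delta<d/10$, that $|\theta_j'-\theta_j|<\pi/10$, and that the next lemma holds.

\begin{lem}\label{thm=side}
Let $\eta$ be small enough. Suppose that a flight of $p$ touches a third
scatterer $B$ at $z$, with $B$ on its left (right). If $p'$ is regular and
$\eta$-close to $p$, then $z$ lies strictly to the left (right) of the line of
the corresponding flight of $p'$.
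\end{lem}

\Proof Every scatterer contains a disc of some fixed radius $r_0$. Let $o$ be the
center of such a disc in $B$. It is at distance at least $r_0$ from the line of
$p$. Within distance $D$ of $z$ the two lines are $O(\delta)$ apart, so $o$ lies
on the same side of both. If the claim failed, the segment $[z,o]\subset B$ would
meet the line of $p'$ at distance $O(\delta)$ from $z$. Since $z$ is at distance
at least $d$ from the ends of the flight, that point would lie on the flight of
$p'$. This contradicts regularity. \QED

For $\eta$-close orbits, define the displacements of $p'$ relative to $p$ by
\[
a_j=(-1)^j(\nu_j'-\nu_j)\ ,\qquad b_j=(-1)^j(\theta'_j-\theta_j)\ .
\]
The law of reflection becomes
\begin{equation}\label{eq=rec}
b_j-b_{j-1}=2a_j\ .
\end{equation}
We write $(a,b)>0$ if $a,b\geq0$ and $(a,b)\neq(0,0)$, and similarly $(a,b)<0$.
Let $s_j(z)$ be $(-1)^j$ times the signed distance from $z$ to the line of the
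$j$-th flight of $p'$, counted positive on the right.

\begin{lem}\label{thm=flight}
Let $z$ lie on the $j$-th flight of $p$, at distance at least $d/2$ from both
ends. If one of the pairs $(a_j,b_j)$ and $(a_{j+1},-b_j)$ is positive, then
$s_j(z)>0$. If one of them is negative, then $s_j(z)<0$.
\end{lem}

\Proof By reflecting the plane and reversing time, it suffices to treat the case
$j=0$, $(a_0,b_0)>0$. We drop the index and write $\times$ for the determinant.
We must show that $v'\times(z-p')<0$.

For a unit vector $w$ we have $w\times(p'-p)=\int\langle w,n\rangle$. Here $n$ is
the outer normal, and the integral is over the arc from $p$ to $p'$. Suppose $w$
makes an angle of at most $\pi/2$ with every normal of this arc. Then the
integral is non-negative, and it is positive if $a>0$.

If $\theta\leq\nu$, this applies to $w=v'$, and
\[
v'\times(z-p')=-|z-p|\sin b-v'\times(p'-p)<0\ .
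\]
If $\theta>\nu$, it applies to $w=v$. Since
$\langle v,z-p'\rangle\geq d/2-\delta>0$, we get
\[
v'\times(z-p')=-\langle v,z-p'\rangle\sin b-\big(v\times(p'-p)\big)\cos b<0\ .
\]
\QED

\begin{cory}\label{thm=cone}
Let $p,p'$ be $\eta$-close orbits on $[0,n]$. The following statements hold, and
they also hold with all signs reversed.\\
i) If $(a_j,b_j)>0$, then $a_i>0$ for all $i>j$.\\
ii) If $(a_j,-b_{j-1})>0$, then $a_i>0$ for all $i<j$.\\
iii) If $a_0>0$ and $a_n>0$, then $a_i>0$ for all $i$.
\end{cory}

\Proof For i), let $z$ be the midpoint of the $j$-th flight, so that $s_j(z)>0$.
If $a_{j+1}\leq0$, then $(a_{j+1},-b_j)$ is negative or zero. In the first case
$s_j(z)<0$. In the second the two lines coincide and $s_j(z)=0$. So $a_{j+1}>0$,
and (\ref{eq=rec}) lets us continue by induction. The proof of ii) is symmetric.

For iii), suppose $a_i\leq0$. If $(a_i,b_i)=(0,0)$, the orbits coincide. If
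$(a_i,b_i)<0$, then $a_n<0$ by i). In the remaining case $b_i>0$, so $b_{i-1}>0$
by (\ref{eq=rec}), and $a_0<0$ by ii). Each case is a contradiction. \QED

\begin{lem}\label{thm=corners}
Let $p$ be an orbit on $[0,n]$. Suppose that each of the four pairs of signs
$(\pm,\pm)$ occurs, strictly, as the signs of $(a_0,a_n)$ for some regular orbit
$\eta$-close to $p$. Then $p$ is regular.
\end{lem}

\Proof Suppose first that the $j$-th flight touches a third scatterer at $z$. For
the orbit with signs $(+,+)$ all $a_i$ are positive. So one of the pairs in Lemma
\ref{thm=flight} is positive, and $s_j(z)>0$. For the orbit with signs $(-,-)$ we
get $s_j(z)<0$. This contradicts Lemma \ref{thm=side}.

Suppose next that $p$ is tangent to $B_j$ at $p_j$. Put
\[
\phi_j=b_j-a_j=a_j+b_{j-1}\ ,
\]
using whichever expression is defined if $j=0$ or $j=n$. Up to the factor
$(-1)^j$, this is the difference between the collision angles of the two orbits.
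The angle of $p$ is an endpoint of $[-\pi/2,\pi/2]$, and that of a regular orbit
is an interior point. So $\phi_j$ has the same strict sign for all four orbits.

Say $\phi_j>0$, and take the orbit with $a_0>0>a_n$. If $a_j\geq0$, then $j<n$
and $b_j>0$, so $a_n>0$. If $a_j<0$, then $j>0$ and $b_{j-1}>0$, so $a_0<0$. Both
conclusions are false. If $\phi_j<0$, argue in the same way with the orbit that
has $a_0<0<a_n$. \QED

We now pass from one orbit to a whole square of endpoints.

\begin{defn}
A regular orbit $p$ on $[0,n]$ is $\rho$-framed if there are four regular orbits,
each $\eta/3$-close to $p$, whose displacements $(a_0,a_n)$ have the four pairs
of signs and satisfy $|a_0|,|a_n|>\rho$.
\end{defn}

\begin{theo}\label{thm=box}
Let $p$ be $\rho$-framed, and let $q$ be a weak orbit with the same scatterers.
Suppose that $q_0$ and $q_n$ are boundary points whose normal angles are within
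$\rho$ of those of $p_0$ and $p_n$. Then $q$ is regular.
\end{theo}

\Proof Move the two endpoints from those of $p$ to those of $q$, linearly in the
normal angles, with a parameter $u\in[0,1]$. Let $I$ be the set of $u$ for which
they are joined by a regular orbit $\eta/3$-close to $p$. Then $0\in I$. A limit
of such orbits is an orbit to which Lemma \ref{thm=corners} applies, so $I$ is
closed.

Let $u\in I$ and let $u'$ be near $u$. By compactness and Lemma \ref{thm=unique},
a weak orbit with the endpoints belonging to $u'$ is near the orbit belonging to
$u$. So it is regular and $2\eta/3$-close to $p$, hence $\eta$-close to the four
orbits of the frame. By Corollary \ref{thm=cone} iii), each of its normal angles
lies between those of the orbits with signs $(-,-)$ and $(+,+)$. It is therefore
$\eta/3$-close to $p$, and $I$ is open. Thus $1\in I$, and the orbit belonging to
$u=1$ equals $q$ by Lemma \ref{thm=unique}. \QED

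The same signs give a finiteness statement, familiar in the smooth case, which we
need in section \ref{upper}.

\begin{lem}\label{thm=count}
Only countably many trajectories have two or more tangencies.
\end{lem}

\Proof Fix $B_0,\dots,B_n$ and consider the orbits that are tangent at $p_0$ and
at $p_n$. If two of them are $\eta$-close, then $\phi_0=\phi_n=0$, so $a_0=b_0$.
If this number is positive, Corollary \ref{thm=cone} and (\ref{eq=rec}) give
$a_n>0$ and $b_{n-1}>0$, so $\phi_n>0$. Likewise it cannot be negative. Hence the
two orbits coincide. So there are finitely many for each sequence of scatterers,
and each determines its trajectory. \QED

\Remark It follows that $H$ is the topological entropy of the flow. An ergodic
measure of the flow that is carried by trajectories without reflections has zero
entropy. So has one that is carried by trajectories with tangencies, by
recurrence and the last lemma. Every other one is the suspension of a measure in
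${\cal M}(Q)$. Now apply Abramov's formula and the variational principle.

\section{The Lower Estimate}\label{lower}

We extract from a measure a finite set of words that can be concatenated freely.
The selection of words by recurrence is Katok's \cite{Ka}. As in \cite{Bu},
positive entropy is what makes the stable and unstable sets non-trivial. The new
step is to obtain frames by resampling first the past of an orbit and then its
future.

Fix $\mu\in{\cal M}(Q)$ with $h_\mu>0$. For $x\in R(Q)$, let $\nu(x)$ be the
normal angle at index $0$. Cut the circle into finitely many arcs shorter than
$\eta/3$. Let $\cal P$ be the partition of $R(Q)$ according to the letter $x_0$
and the arc containing $\nu(x)$. It is generating. Its entropy is finite, because
$\tau$ is integrable and only $O(T^2)$ letters have a flight shorter than $T$.
Orbits with the same $\cal P$-name on $[0,n]$ are $\eta/3$-close there.

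\begin{prop}\label{thm=frames}
There are $\rho>0$ and a set $A$ of positive measure with the following property.
For all $x\in A\cap\sigma^{-n}A$, outside a set whose measure tends to zero as
$n\to\infty$, the orbit of $x$ on $[0,n]$ is $\rho$-framed.
\end{prop}

\Proof Let $\mu_x^+$ and $\mu_x^-$ be the conditional measures given the name of
$x$ on $[0,\infty)$ and on $(-\infty,0]$, respectively. Almost surely they have
no atoms. Indeed, by the chain rule for information and the ergodic theorem, the
conditional probability of the adjacent $k$ symbols of the name is
$e^{-kh_\mu+o(k)}$.

By Lemma \ref{thm=unique} on a half-line, $\nu$ is injective on the set of points
with a given one-sided name. Its values there lie in one short arc, so they are
ordered. Hence the conditional laws of $\nu$ have no atoms, and for almost every
$x$ they give positive mass to both sides of $\nu(x)$.

For parameters $\rho,\kappa>0$ and $m$ we define three sets. The set $S$ consists
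of those $x$ such that $|\nu(y)-\nu(x)|<\rho$ for all $y\in R(Q)$ with the same
letters as $x$ on $[-m,m]$. By Lemma \ref{thm=near}, it increases to $R(Q)$ as
$m\to\infty$. The other two are
\begin{align*}
A^+&=\{x:\ \mu_x^+\{y\in S:\pm(\nu(y)-\nu(x))>2\rho\}>\kappa
\ \mbox{ for both signs}\}\ ,\\
A^-&=\{x:\ \mu_x^-\{y:\pm(\nu(y)-\nu(x))>2\rho\}>0\ \mbox{ for both signs}\}\ .
\end{align*}
Choose $\rho$ and $\kappa$ small, and then $m$ large, so that
$A=A^+\cap A^-\cap S$ has positive measure.

Let $E$ be a set that depends only on the name on $[-k,k]$. For $n\geq k$, the
set $\sigma^{-n}E$ depends only on the name on $[0,\infty)$. Therefore
\[
\int_{\sigma^{-n}A^-}\mu_x^+\{y:\sigma^ny\notin A^-\}\,d\mu(x)
\leq2\mu(A^-\triangle E)\ .
\]
The right hand side can be made arbitrarily small. So for $x\in\sigma^{-n}A^-$
the integrand is less than $\kappa$, outside a set whose measure tends to zero.

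Let $x\in A\cap\sigma^{-n}A$ be such a point, with $n\geq m$, and prescribe two
signs. Since $x\in A^+$, there is a point $y\in S\cap\sigma^{-n}A^-$ that has the
name of $x$ on $[0,\infty)$, and for which $\nu(y)-\nu(x)$ has the first sign and
modulus greater than $2\rho$. Since $\sigma^ny\in A^-$, there is a point
$z\in R(Q)$ that has the name of $y$ on $(-\infty,n]$, and for which
$\nu(\sigma^nz)-\nu(\sigma^ny)$ has the second sign and modulus greater than
$2\rho$. Because $y$ and $\sigma^nx$ belong to $S$,
\[
|\nu(z)-\nu(y)|<\rho\ ,\qquad|\nu(\sigma^ny)-\nu(\sigma^nx)|<\rho\ .
\]
Thus $z$ has the name of $x$ on $[0,n]$, and its ends are displaced from those of
$x$ by more than $\rho$ in the prescribed directions. The four choices of signs
give a frame. \QED

\begin{theo}\label{thm=horseshoe}
Let $Q\in\B$, let $\mu\in{\cal M}(Q)$ have positive entropy, and let
$\epsilon>0$. There are an integer $n$ and a finite set $W$ of words of $n$
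letters such that the subshift $Y$ of all concatenations of words of $W$
satisfies:\\
i) $Y\subset R(Q)$.\\
ii) $h_{top}(Y)=\frac1n\ln\#W>h_\mu-\epsilon$.\\
iii) $|\int\tau\,d\lambda-\int\tau\,d\mu|<\epsilon$ for every invariant
probability measure $\lambda$ on $Y$.
\end{theo}

\Proof Take $\rho$ and $A$ from the proposition. Choose $x^*\in A$ all of whose
cylinder neighborhoods meet $A$ in positive measure. By Lemma \ref{thm=near}
there is a cylinder $U$ about $x^*$, given by the letters on some interval
$[-m,m]$, with this property: every weak orbit with itinerary in $U$ has a proper
reflection at index $0$, with normal angle within $\rho/2$ of $\nu(x^*)$.

Put $A'=A\cap U$. By ergodicity, $\mu(A'\cap\sigma^{-n}A')>\mu(A')^2/2$ for
infinitely many $n$. Let $A_n$ be the set of $x\in A'\cap\sigma^{-n}A'$ whose
orbit on $[0,n]$ is $\rho$-framed and for which
\[
\mu[x_0\cdots x_{n-1}]\leq e^{-n(h_\mu-\epsilon/2)}\ ,\qquad
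\Big|\frac1n\sum_{j<n}\tau(\sigma^jx)-\int\tau\,d\mu\Big|<\frac\epsilon2\ .
\]
The proposition and the theorems of Birkhoff and Shannon--McMillan--Breiman give
$\mu(A_n)>\mu(A')^2/4$ for infinitely many $n$. Take such an $n$, very large, and
let $W=\{x_0\cdots x_{n-1}:x\in A_n\}$. This set is finite, because the total
length is bounded, and it satisfies ii).

Every word of $W$ begins with $x^*_0\cdots x^*_m$ and ends with
$x^*_{-m}\cdots x^*_{-1}$. So any concatenation is the itinerary of a sequence of
scatterers, and seen from each junction it lies in $U$. Let $q$ be a weak orbit
with this itinerary. Consider the piece of $q$ between two consecutive junctions,
and let $x\in A_n$ give the word used there. At both ends, the normal angles of
$q$ and of $x$ are within $\rho/2$ of $\nu(x^*)$. By Theorem \ref{thm=box} the
piece is regular, which proves i).

The piece and the orbit of $x$ both minimize length for their own endpoints. So
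their lengths differ by at most $2D$, and iii) follows once $n>4D/\epsilon$. \QED

\noindent{\bf Proof of Theorem \ref{thm=lower}:} Take $\mu$ and $Y$ as above, and
let $\lambda$ be an ergodic measure of maximal entropy on $Y$. By Corollary
\ref{thm=stable}, $\lambda\in{\cal M}(Q')$ for $Q'$ near $Q$, and
$\int\tau_{Q'}\,d\lambda\to\int\tau_Q\,d\lambda$. Hence
\[
\liminf_{Q'\to Q}h(Q')\geq h_\mu-\epsilon\ ,\qquad
\liminf_{Q'\to Q}H(Q')\geq\frac{h_\mu-\epsilon}{\int\tau\,d\mu+\epsilon}\ .
\]
Let $\epsilon\to0$ and take the supremum over $\mu$. \QED

\section{The Upper Estimate}\label{upper}

In this section $Q\in\F$. The tables near $Q$ then use a common finite set of
letters. Since itineraries determine orbits, we have the following closedness
property. If $Q_i\to Q$ and $x^i\in X(Q_i)$ converge to $x$, then $x\in X(Q)$ and
the orbits converge. So the entropy of nearby tables is controlled by $X(Q)$, in
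which each tangency may be marked or not.

We use a standard consequence of the theorems of Birkhoff and
Shannon--McMillan--Breiman. Let $\mu$ be ergodic. Suppose that the pieces of
length at most $T$ of the orbits in a set of full measure produce at most
$e^{sT+o(T)}$ words. Then
\begin{equation}\label{eq=count}
h_\mu\leq s\int\tau\,d\mu\ .
\end{equation}

\begin{lem}\label{thm=periodic}
Let $\mu$ be an ergodic measure on $X(Q)\setminus R(Q)$. Then $\mu$ is carried by
the markings of one periodic trajectory $\gamma$ with a tangency, and
\[
h_\mu\leq g(\gamma)\ ,\qquad h_\mu\leq G(\gamma)\int\tau\,d\mu\ .
\]
\end{lem}

\Proof By recurrence, almost every trajectory has infinitely many tangencies. By
Lemma \ref{thm=count}, the flight $[p_0,p_1]$ takes only countably many values
modulo $\Lambda$. One of them has positive measure and therefore recurs. Its
trajectory $\gamma$ is periodic, and the first claim follows from ergodicity.

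Let $s=g(\gamma)$. Start at one of the $r+k$ contacts of $\gamma$, and mark each
later tangency independently with probability $e^{-s}/(1+e^{-s})$. A word of $n$
letters with $j$ proper reflections after the start marks $n-j$ tangencies, out
of at most $k(j/r+1)$. Its probability is thus at least
\[
e^{-s(n-j)}(1+e^{-s})^{-k(j/r+1)}=e^{-s(n+r)}\ .
\]
So there are at most $(r+k)e^{s(n+r)}$ words of $n$ letters, and $h_\mu\leq s$.

A piece of length at most $T$ passes at most $k(T/\ell+1)$ tangencies. Such
pieces give $O(T\,2^{kT/\ell})$ words, and (\ref{eq=count}) yields the second
inequality. \QED

\noindent{\bf Proof of Theorem \ref{thm=upper}:} Let $Q_i\to Q$ and
$\mu_i\in{\cal M}(Q_i)$. Pass to a subsequence along which $\mu_i$ converges to a
measure $\mu$ on the full shift. By the closedness property, $\mu$ is carried by
$X(Q)$ and $\int\tau_{Q_i}\,d\mu_i\to\int\tau_Q\,d\mu$. Entropy is upper
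semi-continuous on a shift with finitely many letters, so
$\limsup h_{\mu_i}\leq h_\mu$. Each ergodic component of $\mu$ either belongs to
${\cal M}(Q)$ or is covered by Lemma \ref{thm=periodic}. Integrating over the
components gives
\[
h_\mu\leq\max\{h(Q),g(Q)\}\ ,\qquad
h_\mu\leq\max\{H(Q),G(Q)\}\int\tau\,d\mu\ .
\]
\QED

\noindent{\bf Proof of Corollary \ref{thm=cont}:} Here $g(Q)=G(Q)=0$, so
continuity at $Q$ follows from Theorems \ref{thm=lower} and \ref{thm=upper}.

Let $\gamma_i$ be periodic trajectories of tables $Q_i\to Q$. We claim that
$k_i/r_i\to0$. If not, mark all their tangencies and take a limit of the periodic
measures along a subsequence with $k_i/r_i$ bounded below. By the closedness
property, the limit gives positive mass to the orbits with $v_0=v_{-1}$. Lemma
\ref{thm=periodic} then gives a periodic trajectory of $Q$ with a tangency, which
is excluded.

Since $g(\gamma)\leq(k/r)\ln2$ and $\ell\geq rd$, both $g(Q')$ and $G(Q')$ tend
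to zero as $Q'\to Q$. If $h(Q)>0$, then $H(Q)>0$ too, so $g<h$ and $G<H$ near
$Q$. The two theorems now give continuity at every nearby table. \QED

\section{The Jump Estimate}\label{jump}

We prove Theorem \ref{thm=jump}. Call the translates of the $D_i$ small and all
other scatterers large. The constants $c,C>0$ do not depend on $K$. Flights have
length at most $C$, and a large scatterer is at distance at least $c$ from every
other scatterer. By the choice of $N$, no flight joins small discs in different
translates of the row.

Let $\gamma$ be the trajectory of $Q_0$ along the $x$-axis. It has $r=2$, $k=2K$
and $\ell=12$. Hence $g(\gamma)=s_K$ and $G(\gamma)=\frac16K\ln2$. The equation
$s_K=K\ln(1+e^{-s_K})$ gives $K/2\leq s_Ke^{s_K}\leq K$, so $s_K/\ln K\to1$.

\begin{lem}\label{thm=straight}
For large $K$ we have $h(Q_0)\leq\frac12\ln K+C$ and $H(Q_0)\leq C\ln K$.
Moreover $g(Q_0)=g(\gamma)$ and $G(Q_0)=G(\gamma)$.
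\end{lem}

\Proof The discs $D_i$ are inscribed in the strip $-1/K\leq y\leq0$. A segment
from $D_i$ to $D_l$ with $l\geq i+2$ therefore meets $D_{i+1}$. It meets the
interior of $D_{i+1}$ unless it lies in an edge of the strip.

So in a regular orbit a small disc has at most $2$ small and $C$ large
successors. A large one has at most $CK$ small and $C$ large successors. The
matrix $\left(\begin{smallmatrix}2&C\\CK&C\end{smallmatrix}\right)$ has spectral
radius $O(\sqrt K)$, which gives the bound for $h$.

No regular orbit visits $D_{i-1},D_i,D_{i+1}$ consecutively, in either order.
Indeed, let $n=(n_x,n_y)$ be the normal at the point $p$ of reflection on $D_i$.
Both neighbors would contain a point $z$ with $\langle z-p,n\rangle>0$. But the
maximum of this function on $D_{i\pm1}$ is $\pm2n_x/K$. So a run of small discs
alternates between two neighbors.

Cut an itinerary into blocks at the large scatterers. Given the first scatterer,
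there are at most $CK$ blocks with $m$ small discs. Each has length at least
$c/2+m/K$, since neighboring small discs are $1/K$ apart. If $s$ is a large
constant times $\ln K$, then
\[
\sum_{m\geq0}CKe^{-s(c/2+m/K)}\leq2CK^2e^{-sc/2}\leq\tfrac12\ .
\]
So there are $O(e^{sT})$ strings of blocks of length at most $T$. The incomplete
blocks at the two ends contribute a factor polynomial in $T$. Now
(\ref{eq=count}) gives $H(Q_0)\leq s$.

Finally, consider a stretch of trajectory between two consecutive proper
reflections. If it touches three small discs, it lies in an edge of the strip and
runs between $E_-$ and $E_+$. It then has $K$ tangencies and length at least $6$.
Otherwise it has at most $C$ tangencies. If it has any, it touches at least three
scatterers, one of them large, so its length is at least $c$. Hence for large $K$
every periodic trajectory has $k/r\leq K$ and $k/\ell\leq K/6$. Since $g$
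increases with $k/r$, both suprema are attained at $\gamma$. \QED

Let $Y$ be the subshift of all markings of $\gamma$. Its elements visit $E_-$,
then any subset of the $D_i$ from left to right, then $E_+$, then any subset from
right to left, and so on. Bending the row turns all these markings into distinct
trajectories.

\begin{prop}\label{thm=bent}
For fixed $K$ and all small $t>0$ we have $Y\subset R(Q_t)$. Each passage between
$E_-$ and $E_+$ has length $6+o(1)$ as $t\to0$, uniformly on $Y$.
\end{prop}

\Proof Constants in this proof may depend on $K$. Give each $D_i$ the reference
direction $(0,1)$, and give $E_\pm$ the reference direction $(\mp1,0)$. On each
disc take the arc where the normal is within angle $20t$ of the reference
direction, and call its convex hull the cap. Points of the caps of $D_i$ and
$E_\pm$ have the respective forms
\[
\big(x_i+O(t),\ tx_i^2+O(t^2)\big)\qquad\mbox{and}\qquad
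\big(\pm3+O(t^2),\ ty\big),\quad10\leq y\leq30\ .
\]
The points $(x_i,x_i^2)$ lie on a parabola, and the points $(\pm3,y)$ lie above
it. So there is a $\beta>0$ such that for small $t$:\\
a) a segment joining two caps makes an angle less than $16t$ with the
horizontal;\\
b) it passes at a height of at least $\beta t$ above every cap between them.

Given an element of $Y$, minimize length over the caps, as in section
\ref{definitions}. We obtain points $p_j$ in the caps that satisfy (\ref{eq=law})
for all $z$ in the $j$-th cap.

At $E_\pm$ the vector $v_j-v_{j-1}$ is a sum of two unit vectors, each within
angle $16t$ of the reference direction. At $D_i$ it points upward by b), and it
is orthogonal to $v_j+v_{j-1}$, so by a) it is again within angle $16t$ of the
reference direction. In both cases the linear function
$\langle v_j-v_{j-1},\cdot\rangle$ takes its maximum over the whole disc at a
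point of the cap. That point must be $p_j$. So $p$ is a weak orbit of $Q_t$ all
of whose reflections are proper.

By a) and b), a flight that skips $D_i$ passes its center at a distance of at
least $\frac1{2K}+\beta t-O(t^2)$, so it misses $D_i$. The other added discs,
apart from the two that the flight joins, lie outside its range of abscissae. The
discs of the original array lie outside $\{|z|\leq5\}$. Hence $p$ is regular. The
statement about lengths follows from a). \QED

\noindent{\bf Proof of Theorem \ref{thm=jump}:} There are $\binom Kj$ passages
with $j+1$ letters. So the entropy of $Y$ is the root of $e^{-s}(1+e^{-s})^K=1$,
which is $s_K$. By the proposition, $h(Q_t)\geq s_K$ for small $t>0$.

Next, choose the subsets in successive passages independently and uniformly. This
gives an ergodic measure with entropy $K\ln2$ per passage. By Abramov's formula,
$\liminf_{t\downarrow0}H(Q_t)\geq\frac16K\ln2$.

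The opposite inequalities for the upper limits follow from Theorem
\ref{thm=upper} and Lemma \ref{thm=straight}. That lemma also contains the bounds
at $t=0$. \QED

\Remark The example realizes every marking of $\gamma$ because all the tangent
scatterers lie on one side of it. If they lie on both sides, it may be impossible
to realize all markings on a single nearby table, and the bounds of Theorem
\ref{thm=upper} need not be exact. We have not determined the upper limit in that
case. Note also that the sign comparison of section \ref{comparison} is
two-dimensional, so our proof of lower semi-continuity does not extend to
billiards in higher dimension.

\end{document}
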